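\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
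\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$K$-Chevalley rules for vector bundles]{Equivariant $K$-Chevalley Rules for Vector Bundles on Kac-Moody Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart and Shimozono gave cancellation-free formulas for multiplying a Schubert class by a dominant line bundle, or by its dual, in the equivariant $K$-theory of a Kac-Moody flag manifold. Both formulas are extended here to homogeneous vector bundles $E$ such that $E\otimes L^{-\rho}$ has no higher cohomology on any finite-dimensional Schubert variety. The coefficients are characters of spaces of sections on Richardson varieties. The condition is necessary and sufficient for the underlying vanishing theorems, and for $E$ to have a Schubert filtration on every such variety. It holds for all dual Demazure modules twisted by $\rho$. For those attached to a simple reflection, an explicit rule is given in terms of Lakshmibai-Seshadri paths and the alcove model.
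\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chevalley formulas}
The torus-equivariant $K$-theory of a flag manifold has a basis of Schubert classes $[\OO^z]$. For a finite root system and a dominant weight $\la$, Pittie and Ram \cite{PR} expanded $[L^\la][\OO^z]$ as a positive sum over Lakshmibai-Seshadri (LS) paths. Griffeth and Ram \cite{GR} treated $[L^{-\la}][\OO^z]$, where all terms in the coefficient of $[\OO^w]$ have sign $(-1)^{\ell(w)-\ell(z)}$. Lenart and Shimozono \cite{LS} proved both formulas for Kac-Moody flag manifolds.

There are also formulas for arbitrary weights \cite{Wi,LP}, which have cancellations, and versions for semi-infinite flag manifolds \cite{LNS} and motivic Chern classes \cite{MNS}. All of these concern line bundles. In higher rank there are formulas for particular bundles in type $A$, such as exterior powers of tautological bundles \cite{FGLX}.

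In finite type, the absence of cancellation for dominant $\la$ has two geometric explanations. Mathieu \cite{Ma} and Littelmann and Seshadri \cite{LiS} filtered the restriction of $L^\la$ to a Schubert variety by structure sheaves of Schubert varieties. Brion and Lakshmibai \cite{BL} identified the coefficients with spaces of sections on Richardson varieties, the higher cohomology being zero.

We determine all homogeneous vector bundles $E$ with these two properties, for every symmetrizable Kac-Moody algebra. The class of $E$ is a sum of line bundle classes, but these are usually not dominant, so linearity says nothing about signs. Global generation is not sufficient either (Example \ref{X:negative}). The answer, Theorem \ref{T:main}, is that $E\otimes L^{-\rho}$ must have no higher cohomology on the finite-dimensional Schubert varieties. We call such bundles \emph{regular}, by analogy with Castelnuovo-Mumford regularity. For regular $E$ we obtain cancellation-free formulas for both $[E][\OO^z]$ and $[E^\vee][\OO^z]$. The regular line bundles are exactly the dominant ones.

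\subsection{Approach to proofs}
Each coefficient is an Euler characteristic on a Richardson variety. Controlling such Euler characteristics by vanishing theorems for translated intersections is the method of Brion \cite{Br}, developed further in \cite{AGM,Ku2,BK}. Those theorems do not apply directly to a vector bundle, so we first remove the bundle from the problem.

We take $L^\rho$ on a Richardson variety, twist it by the ideal of half of the boundary, and average over the Borel group. The resulting sheaf is shown to be filtered by structure sheaves of Schubert varieties. Tensoring this filtration with $E\otimes L^{-\rho}$ gives the theorem. The filtration comes from a cohomological criterion modeled on van der Kallen's criterion for excellent filtrations \cite{vdK}. Its hypothesis is checked using the work of Kumar and Schwede \cite{KS} on Richardson varieties and the vanishing theorem of Ambro and Fujino \cite{Am,Fu}.

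\subsection{Further consequences and examples}
Regular bundles are closed under extensions and tensor products. They include the bundles associated with $\C_\rho\otimes H^0(X_u,L^\mu)$ for all $u$ and all dominant $\mu$ (Proposition \ref{P:closure}). The twist does not grow with $\mu$, so the weights of these modules can be arbitrarily far from the dominant chamber. In ordinary $K$-theory we also characterize the virtual homogeneous bundles whose coefficients have the expected signs (Corollary \ref{C:numerical}). When $u$ is a simple reflection, Theorem \ref{T:paths} enumerates the terms of $[E][\OO^z]$ explicitly.

\subsection{Future work}
For a general regular bundle our coefficients are characters of vector spaces, and we do not have a path model for them. In finite type, the structure constants of $H^*(G/B)$ occur in the leading terms in $\mu$ of the coefficients for $\C_\rho\otimes H^0(X_u,L^\mu)$. Thus a model for all $u$ is closely tied to the general Littlewood-Richardson problem, for which a counting rule in type $A$ was recently given by Hodges and Yin \cite{HY}. Our proof uses characteristic zero, and we do not know whether Theorem \ref{T:main} holds in positive characteristic.

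\section{Kac-Moody flag manifolds and homogeneous bundles}

\subsection{Chevalley coefficients of a bundle}
Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra over $\C$ with Dynkin nodes $I=\{1,\dots,r\}$, Weyl group $W$ and weight lattice $\La$. Let $\al_i$ and $\om_i$ be the simple roots and fundamental weights, and put $\rho=\sum_i\om_i$. Fix a linear function $\La\to\Q$, called \emph{height}, with value $1$ on each $\al_i$.

Let $B=TU$ be the Borel subgroup with \emph{negative} roots, and $B^+=TU^+$ the opposite one. Let $X=G/B$ be the thick flag manifold \cite{Kas}. The cell $C^x=B^+xB/B$ has codimension $\ell(x)$, and $C_x=BxB/B$ has dimension $\ell(x)$. Their closures are denoted $X^x$ and $X_x$. The Schubert classes are $[\OO^x]=[\OO_{X^x}]\in K^T(X)$. (In \cite{LS} our $X^x$ is written $X_x$.)

A finite-dimensional $B$-module $M$ defines a homogeneous bundle $E(M)$, and $L^\la=E(\C_\la)$. On $R(T)=\Z[\La]$ we have the operators
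\[
T_i=(1-e^{\al_i})^{-1}(s_i-1),\qquad D_i=1+T_i .
\]
Their products along reduced words are $T_w$ and $D_w=\sum_{v\le w}T_v$. Juxtaposition denotes composition, and a dot denotes the action on $R(T)$. For $f\in R(T)$ define $a^w_z(f)\in R(T)$ by
\[
T_w\,f=\sum_{z\le w}a^w_z(f)\,T_z .
\]
By \cite[Lemma 2.1]{LS} and linearity,
\begin{equation}\label{E:product}
[E(M)]\,[\OO^z]=\sum_{w\ge z}a^w_z(\ch M)\,[\OO^w].
\end{equation}
We write $f\mapsto\bar f$ for the involution $e^\la\mapsto e^{-\la}$.

\subsection{Richardson varieties}
For $z\le w$ let $X_w^z=X_w\cap X^z$. Its boundary has two halves,
\[
\partial^+=\bigcup_{z\le v<w}X_v^z,\qquad \partial^-=\bigcup_{z<v\le w}X_w^v .
\]
For a vector bundle $E$ on $X^z_w$, let $E(-\partial^\pm)$ be its tensor product with the ideal sheaf of $\partial^\pm$. We use the following known results.

\begin{prop}[\cite{KS,Ku1,Ku2}]\label{P:known}
Let $R=X_w^z$.
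\begin{enumerate}
\item $R$ is an irreducible normal projective variety of dimension $\ell(w)-\ell(z)$. The scheme-theoretic intersection of $X_w$ with any number of finite unions of varieties $X_x$ or $X^x$ is reduced.
\item $K_R+\partial^++\partial^-\sim0$, and $(R,\partial^++\partial^-)$ is log canonical.
\item On $R$, the bundle $L^\la$ is nef for dominant $\la$, and $L^\rho$ is ample. Each of $\partial^\pm$ is the zero set of an extremal weight section of $L^\rho$. If $z=e$, then $\partial^-$ is the divisor of such a section.
\end{enumerate}
\end{prop}

\begin{thm}[{\cite{Am}, \cite[Theorems 9.1 and 11.1]{Fu}}]\label{T:AF}
Let $(Z,\Delta)$ be a log canonical (lc) pair.
\begin{enumerate}
\item An intersection of lc centers is a union of lc centers.
\item Suppose $Z$ is projective over an affine variety, $V$ is a reduced union of lc centers, and $L$ is a line bundle with $L-(K_Z+\Delta)$ relatively ample. Then $H^{>0}(Z,L\otimes\cI_V)=0$.
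\end{enumerate}
\end{thm}

Fix a sign. Let $H$ be a divisor of $L^\rho$ on $R$ with support $\partial^\mp$. For a small rational $\epsilon>0$ put
\begin{equation}\label{E:Delta}
\Delta^\pm=\partial^++\partial^--\epsilon H .
\end{equation}
Then $(R,\Delta^\pm)$ is lc, $-(K_R+\Delta^\pm)$ is ample, and the components of $\partial^\pm$ have coefficient $1$ in $\Delta^\pm$. Theorem \ref{T:AF} gives
\begin{equation}\label{E:line}
H^{>0}(X_w^z,L^\la(-\partial^\pm))=0\qquad\text{for dominant $\la$.}
\end{equation}
Since $\partial^\pm$ is nonempty for $z<w$, it follows that
\begin{equation}\label{E:dual}
\chi(X_w^z,\OO(-\partial^\pm))=\delta_{zw}.
\end{equation}

\subsection{Transversality}\label{SS:trans}
Fix $w$. The group $B$ acts on $X_w$, and on the restrictions of the bundles under discussion, through a finite-dimensional quotient $T\ltimes\Gamma$ with $\Gamma$ unipotent. A \emph{$B$-sheaf} is a quasi-coherent sheaf on $X_w$ which is equivariant for this quotient. Let
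\[
a,\pr:\Gamma\times X_w\to X_w
\]
be the action and the projection. Both are smooth, affine and surjective.

For an upper set $S$ of the Bruhat interval $[e,w]$, let $Y_S=\bigcup_{v\in S}X_w^v$, with ideal sheaf $\cI_S\subset\OO_{X_w}$. Put
\[
\xi^v=\OO_{X_w^v}(-\partial^-),\qquad \xi_v=\OO_{X^e_v}(-\partial^+).
\]
If $v\notin S$ and $S\cup\{v\}$ is an upper set, then $\cI_S/\cI_{S\cup\{v\}}\cong\xi^v$ by Proposition \ref{P:known} (1). Likewise $\OO_{X_v}$ has a filtration with quotients $\xi_x$ for $x\le v$.

\begin{lem}\label{L:local}
Every point of $\Gamma\times X_w$ has a neighborhood $\Omega$ with a morphism $\pi:\Omega\to C_x$, for some $x\le w$, such that
\[
(\pi,\pr):\Omega\to C_x\times X_w
\]
is smooth, and $a^{-1}(Y_S)\cap\Omega=\pi^{-1}(Y_S\cap C_x)$ as schemes for all $S$.
\end{lem}

\begin{proof}
Let the point be $(g,y)$, with $gy\in C^x$. Put $U'=U^+\cap xU^+x^{-1}$. The action map identifies $U'\times C_x$ with the open subset $xC^e$ of $X$. Let $\pi_x$ be the resulting projection to $C_x$, and set $\pi=\pi_x\circ a$. A union of varieties $X^v$ is $U'$-stable, so on $xC^e$ it is the preimage of its intersection with $C_x$. This gives the last assertion.

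The fiber of $\pi_x$ through $gy$ is $C^x$. It is transverse to the $U$-orbit of $gy$, because $\mathfrak g=\operatorname{Lie}U\oplus\operatorname{Lie}B^+$. Hence the restriction of $\pi$ to $\Gamma\times\{y\}$ is a submersion at $g$. Since $(\pi,\pr)$ is a morphism of smooth $X_w$-schemes, it is smooth near $(g,y)$.
\end{proof}

\begin{cor}\label{C:exact}
Let $\cQ=\cI_S/\cI_{S'}$ with $S\subset S'$, and let $\cG$ be quasi-coherent on $X_w$. Then $\pr^*\cG\otimes a^*\cQ$ is exact as a functor of $\cG$. It is also exact on the sequences
\[
0\to\cI_{S'}/\cI_{S''}\to\cI_S/\cI_{S''}\to\cI_S/\cI_{S'}\to0 .
\]
Both statements hold for $\cF\otimes\cQ$ as well, when $\cF$ ranges over $B$-sheaves.
\end{cor}

\begin{proof}
On $\Omega$, the sheaf $\pr^*\cG\otimes a^*\cQ$ is the flat pullback of an external tensor product on $C_x\times X_w$. For a $B$-sheaf we have $a^*\cF\cong\pr^*\cF$, and $a$ is faithfully flat.
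\end{proof}

In particular, for $z\le v\le w$,
\[
\OO_{X_v}\otimes\xi^z=\OO_{X_v^z}(-\partial^-),\qquad
\xi_v\otimes\OO_{X_w^z}=\OO_{X_v^z}(-\partial^+).
\]
Both products vanish if $z\not\le v$.

\subsection{Coefficients as Euler characteristics}
For line bundles in finite type, the next lemma goes back to \cite{BL}.

\begin{lem}\label{L:euler}
Let $E=E(M)$ and $f=\ch M$. Then
\[
a^w_z(f)=\chi(X_w^z,E(-\partial^+)),\qquad
a^w_z(\bar f)=(-1)^{\ell(w)-\ell(z)}\,\overline{\chi(X_w^z,E(-\partial^-))}.
\]
\end{lem}

\begin{proof}
The Grothendieck group of coherent $B$-sheaves is spanned over $R(T)$ by the $[\OO_{X_v}]$, and also by the $[\xi_v]$. The functionals $\chi(\,\cdot\otimes\xi^z)$ and $\chi(\,\cdot\otimes\OO_{X_w^z})$ are additive by Corollary \ref{C:exact}. By \eqref{E:dual} they are dual to these two families. Hence
\begin{align}
[E\otimes\xi_w]&=\sum_z\chi(X_w^z,E(-\partial^+))\,[\xi_z],\label{E:Texp}\\
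[E\otimes\OO_{X_w}]&=\sum_z\chi(X_w^z,E(-\partial^-))\,[\OO_{X_z}].\label{E:Dexp}
\end{align}
Tensor with $L^\nu$ and apply $\chi$. The Demazure character formula \cite[Chapter 8]{Ku1} gives $\chi(X_v,L^\nu)=D_v\cdot e^\nu$, and therefore $\chi(\xi_v\otimes L^\nu)=T_v\cdot e^\nu$. As $\nu$ is arbitrary, \eqref{E:Texp} proves the first formula, and \eqref{E:Dexp} gives
\[
D_w f=\sum_z\chi(X_w^z,E(-\partial^-))\,D_z .
\]
Now apply the algebra involution $e^\la\mapsto e^{-\la}$, $D_i\mapsto-T_i$ of \cite[Remark 3.3]{LS}.
\end{proof}

\section{The Chevalley formula for vector bundles}

\subsection{The main result}

\begin{definition}
A finite-dimensional $B$-module $M$, or its bundle $E=E(M)$, is \emph{regular} if
\[
H^{>0}(X_v,E\otimes L^{-\rho})=0\qquad\text{for all $v\in W$.}
\]
A \emph{Schubert filtration} of a $B$-sheaf is a finite or infinite exhaustive sequence of $B$-subsheaves $0=\cF_0\subset\cF_1\subset\dotsb$ whose successive quotients have the form $\C_\mu\otimes\OO_{X_v}$.
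\end{definition}

\begin{thm}\label{T:main}
For a homogeneous vector bundle $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is regular.
\item For all $z\le w$ and both signs, $H^{>0}(X_w^z,E(-\partial^\pm))=0$.
\item For all $w$, the restriction $E|_{X_w}$ has a Schubert filtration.
\end{enumerate}
If these conditions hold, then in $K^T(X)$ we have
\begin{align}
[E]\,[\OO^z]&=\sum_{w\ge z}\ch H^0(X_w^z,E(-\partial^+))\,[\OO^w],\label{E:pos}\\
[E^\vee]\,[\OO^z]&=\sum_{w\ge z}(-1)^{\ell(w)-\ell(z)}\ch H^0(X_w^z,E(-\partial^-))^*\,[\OO^w].\label{E:alt}
\end{align}
In {\rm(3)}, the quotient $\C_\mu\otimes\OO_{X_z}$ occurs $\dim H^0(X_w^z,E(-\partial^-))_\mu$ times.
\end{thm}

\begin{rem}\label{R:line}
By \eqref{E:line} with $z=e$, the bundle $L^\la$ is regular if $\la$ is dominant. The converse follows by restricting to the curves $X_{s_i}$. For $E=L^\la$, the weights in \eqref{E:pos} and \eqref{E:alt} are those enumerated by LS paths in \cite[Corollary 3.4]{LS}, and (3) is the Kac-Moody form of the filtrations in \cite{Ma,LiS}.
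\end{rem}

The theorem rests on two propositions, in which $w$ is fixed as in Section \ref{SS:trans}. Call a $T$-module \emph{bounded below} if, for each $c$, its weight spaces of height at most $c$ have finite total dimension.

\begin{prop}\label{P:filtration}
Let $\cF$ be a $B$-sheaf with $H^0(\cF)$ bounded below. If $H^{>0}(\cF\otimes\xi^v)=0$ for all $v\le w$, then $\cF$ has a Schubert filtration.
\end{prop}

\begin{prop}\label{P:triple}
Let $\cG$ be one of the sheaves $L^\rho(-\partial^\pm)$ on $X_w^z$, viewed as a sheaf on $X_w$. Then
\[
H^{>0}(\Gamma\times X_w,\ \pr^*\cG\otimes a^*\xi^v)=0\qquad\text{for all $v\le w$.}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (1). Take $\cG$ as in Proposition \ref{P:triple}, and put
\[
\cF=a_*\pr^*\cG .
\]
Let $\Gamma$ act on $\Gamma\times X_w$ by left multiplication on the first factor, and let $T$ act by $t(g,y)=(tgt^{-1},ty)$. Then $a$ and $\pr^*\cG$ are equivariant, so $\cF$ is a $B$-sheaf. Since $a$ is affine, every quasi-coherent $\cQ$ satisfies
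\begin{equation}\label{E:proj}
H^j(X_w,\cF\otimes\cQ)=H^j(\Gamma\times X_w,\pr^*\cG\otimes a^*\cQ).
\end{equation}
In particular $H^0(\cF)=\C[\Gamma]\otimes H^0(\cG)$. This is bounded below, because $\C[\Gamma]$ is generated by finitely many elements of positive height. By \eqref{E:proj} and the two propositions, $\cF$ has a Schubert filtration.

Let $N=E\otimes L^{-\rho}$. Then $\cF\otimes N$ has a filtration with quotients $\C_\mu\otimes N|_{X_v}$. These have no higher cohomology by (1). Cohomology commutes with direct limits, so $H^{>0}(\cF\otimes N)=0$. On the other hand $a^*N\cong\pr^*N$, so \eqref{E:proj} gives
\[
H^j(\cF\otimes N)\cong\C[\Gamma]\otimes H^j(X_w^z,E(-\partial^\pm)).
\]
This proves (2).

To see that (2) implies (3), apply Proposition \ref{P:filtration} to $E|_{X_w}$. Next, (3) implies (1), because $H^{>0}(X_v,L^{-\rho})=0$ for all $v$ by Remark \ref{R:line}. The remaining statements follow from (2), \eqref{E:product}, Lemma \ref{L:euler} and \eqref{E:Dexp}.
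\end{proof}

The same proof shows that (1)--(3) are equivalent for any $B$-equivariant vector bundle on a single Schubert variety, with the conditions imposed on its Schubert and Richardson subvarieties.

\subsection{The proof of Proposition \ref{P:filtration}}
Corollary \ref{C:exact} is used throughout. Each $\cF\otimes\cI_S$ is a subsheaf of $\cF$, filtered by the sheaves $\cF\otimes\xi^v$ with $v\notin S$. Hence $H^{>0}(\cF\otimes\cI_S)=0$, and $H^0(\cF)$ has a $T$-stable filtration with quotients $H^0(\cF\otimes\xi^v)$.

Let $\cK$ be a nonzero coherent $B$-subsheaf of $\cF$, and let $X_x$ be an irreducible component of its support. The support meets $X^x$ only at the point $x$. So $\cK\otimes\xi^x=\cK\otimes\OO_{X_w^x}$ is nonzero and supported at $x$, and
\begin{equation}\label{E:socle}
0\ne H^0(\cK\otimes\OO_{X_w^x})\subset H^0(\cF\otimes\xi^x).
\end{equation}
Every $B$-sheaf is the union of its coherent $B$-subsheaves. Therefore $\cF\ne0$ implies $H^0(\cF)\ne0$.

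Suppose $\cF\ne0$. Choose a weight $\mu$ of $H^0(\cF)$ of least height, and choose $v$ with $H^0(\cF\otimes\xi^v)_\mu\ne0$. Let $S=\{x\le w\mid x\not\le v\}$. There is a section $\sigma\in H^0(\cF\otimes\cI_S)$ of weight $\mu$ with nonzero image in $H^0(\cF\otimes\xi^v)$. It is fixed by $\Gamma$, since $\operatorname{Lie}\Gamma$ lowers heights. Hence it generates a $B$-subsheaf $\C_\mu\otimes\OO_Z$, where $Z$ is a $B$-stable closed subscheme. We claim that $Z=X_v$.

The map $\C_\mu\otimes\OO_{Z\cap Y_S}\to\cF\otimes\OO_{Y_S}$ is injective. It is also zero, by the choice of $\sigma$. So $Z\cap Y_S=\emptyset$, which means $Z_{\rm red}\subset X_v$. The restriction of $\sigma$ to $X_w^v$ is nonzero, so $Z$ meets $X^v$. Thus $Z_{\rm red}=X_v$.

Suppose the nilradical $\mathcal N$ of $\OO_Z$ is nonzero. Apply \eqref{E:socle} to $\cK=\C_\mu\otimes\mathcal N$. The space $H^0(\mathcal N\otimes\OO_{X_w^x})$ is a nonzero $T$-stable nilpotent ideal in the coordinate ring of the affine scheme $Z\cap C^x$. Apart from the constants, all weight vectors of that ring have negative height. Hence $H^0(\cF\otimes\xi^x)$, and so $H^0(\cF)$, has a weight of smaller height than $\mu$. This contradiction proves the claim.

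Put $\cF_1=\C_\mu\otimes\OO_{X_v}$. By \eqref{E:line}, $H^{>0}(\cF_1\otimes\xi^x)=0$ for all $x$, and hence $H^{>0}(\cF_1)=0$. So $\cF/\cF_1$ satisfies the hypotheses of the proposition, and
\[
H^0(\cF/\cF_1)=H^0(\cF)/\C\sigma .
\]
Iterating gives $\cF_1\subset\cF_2\subset\dotsb$. Each step removes a weight of least height, so the spaces $H^0(\cF_n)$ exhaust $H^0(\cF)$. Passing to the direct limit, $\cF/\bigcup_n\cF_n$ satisfies the hypotheses and has no nonzero sections. It is therefore zero. \qed

\subsection{The proof of Proposition \ref{P:triple}}
By Corollary \ref{C:exact} and the long exact sequence, it is enough to prove the vanishing with $\xi^v$ replaced by an arbitrary $\cI_S$. We may assume $e\notin S$, since otherwise $\cI_S=0$.

Let $R=X_w^z$ and $Z=\Gamma\times R$, and restrict $a$ and $\pr$ to $Z$. Let $D=\bigcup_{e<v\le w}X_w^v$, which is a Cartier divisor of $L^\rho$ on $X_w$. With $\Delta^\pm$ as in \eqref{E:Delta}, put
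\[
\Delta=\pr^*\Delta^\pm+a^*D,\qquad V=\pr^{-1}(\partial^\pm)\cup a^{-1}(Y_S).
\]
We check the hypotheses of Theorem \ref{T:AF} (2) for the projection $Z\to\Gamma$.

By Lemma \ref{L:local}, the pair $(Z,\Delta)$ is locally a smooth pullback of the product of the pairs $(C_x,D\cap C_x)$ and $(R,\Delta^\pm)$. The first is lc by Proposition \ref{P:known} (2) applied to $X_x^e$. The second is lc too. Hence $(Z,\Delta)$ is lc.

Next, $X^v\cap C_x$ is an lc center of $(C_x,D\cap C_x)$ whenever $e<v\le x$. If $\ell(v)=1$, it is a component of $D\cap C_x$. If $\ell(v)\ge2$, then $v$ covers two distinct elements $v'$ and $v''$, and $X^v\cap C_x$ is an irreducible component of $X^{v'}\cap X^{v''}\cap C_x$. So the assertion follows by induction from Theorem \ref{T:AF} (1). The components of $\partial^\pm$ have coefficient $1$ in $\Delta^\pm$. Therefore $V$ is a union of lc centers of $(Z,\Delta)$.

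On $C_x\times R$, the external tensor product of two radical ideals is the ideal of the corresponding reduced union. This gives
\[
\pr^*\cG\otimes a^*\cI_S=\pr^*L^\rho\otimes\cI_V .
\]
Finally, $K_\Gamma$ is trivial and $\OO(a^*D)\cong a^*L^\rho\cong\pr^*L^\rho$. Thus
\[
\pr^*L^\rho-(K_Z+\Delta)\sim_\Q-\pr^*(K_R+\Delta^\pm),
\]
which is ample over $\Gamma$. Theorem \ref{T:AF} (2) completes the proof. \qed

\subsection{Consequences}
Regularity depends on the module and not only on its character. The next result is the counterpart of Theorem \ref{T:main} for classes in ordinary $K$-theory. Let $\rk:R(T)\to\Z$ send each $e^\la$ to $1$, and put
\[
n_v(f)=\rk\big(D_v\cdot(e^{-\rho}f)\big).
\]

\begin{cor}\label{C:numerical}
There are integers $d^\pm_{w,z,v}\ge0$ such that, for all $f\in R(T)$,
\begin{align*}
\rk a^w_z(f)&=\sum_{v\le w}d^+_{w,z,v}\,n_v(f),\\
(-1)^{\ell(w)-\ell(z)}\rk a^w_z(\bar f)&=\sum_{v\le w}d^-_{w,z,v}\,n_v(f).
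\end{align*}
Both left sides are nonnegative for all $z\le w$ if and only if $n_v(f)\ge0$ for all $v$.
\end{cor}

\begin{proof}
For a coherent sheaf $\cG$ on $X_w$, let $d_v(\cG)$ be the alternating sum of the ranks of the $\C[\Gamma]$-modules $H^j(\pr^*\cG\otimes a^*\xi^v)$. It is additive in $\cG$ by Corollary \ref{C:exact}, and $d_v(\OO_{X_x})=\delta_{vx}$ by \eqref{E:dual}. Hence $[\cG]=\sum_vd_v(\cG)[\OO_{X_v}]$ in the nonequivariant Grothendieck group.

For the sheaves $\cG$ of Proposition \ref{P:triple}, we have $d_v(\cG)\ge0$. Multiply by the class with character $e^{-\rho}f$, apply $\chi$, and use Lemma \ref{L:euler}. This proves both formulas and the ``if'' statement. For the converse, the second left side equals $n_w(f)$ when $z=e$.
\end{proof}

\begin{prop}\label{P:closure}
\begin{enumerate}
\item Extensions, direct summands and tensor products of regular modules are regular. So is the quotient of a regular module by a regular submodule.
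\item If $M$ is regular and $u\in W$, then $\C_\rho\otimes H^0(X_u,E(M)\otimes L^{-\rho})$ is regular.
\item Let $\la$ and $\mu$ be dominant, with $\ip{\al_j^\vee}{\la}\ge1$ whenever $s_j\le u$. Then $\C_\la\otimes H^0(X_u,L^\mu)$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), only tensor products need comment. If $E$ and $E'$ are regular, then by Theorem \ref{T:main} the sheaf $(E\otimes E')|_{X_w}$ is filtered by sheaves $\C_\mu\otimes E'|_{X_v}$. Each of these has a Schubert filtration.

For (2), let $N=E(M)\otimes L^{-\rho}$ and $M'=H^0(X_u,N)$. The cohomology of a homogeneous bundle on a Bott-Samelson variety equals its cohomology on the Schubert variety onto which that variety maps \cite[Chapter 8]{Ku1}. Apply this to the concatenation of reduced words for $v$ and $u$. Since $H^{>0}(X_u,N)=0$, the Leray spectral sequence gives
\[
H^j(X_v,E(M'))\cong H^j(X_{v*u},N),
\]
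where $*$ is the Demazure product. The right side vanishes for $j>0$.

For (3), let $\rho_u=\sum_{s_j\le u}\om_j$. On $X_u$, the bundle $L^{\rho_u-\rho}$ is trivial with fiber $\C_{\rho_u-\rho}$. So (2), applied to $M=\C_{\mu+\rho_u}$, shows that $\C_{\rho_u}\otimes H^0(X_u,L^\mu)$ is regular. Now tensor with $\C_{\la-\rho_u}$.
\end{proof}

In particular, $a^w_z\big(e^\rho\,(D_u\cdot e^\mu)\big)$ is a nonnegative sum of monomials for all $u,w,z$ and all dominant $\mu$.

\section{A formula in terms of LS paths and the alcove model}

We now make \eqref{E:pos} explicit for the modules of Proposition \ref{P:closure} (3) with $u$ a simple reflection.

\subsection{The rule}
For dominant $\la$, let $\cU^\la_{w,z}$ be the set of LS paths of shape $\la$ whose final direction is at least $zW_\la$ and whose iterated upward Deodhar lift, starting from $z$, ends at $w$. By \cite[Theorem 3.2]{LS},
\begin{equation}\label{E:LS}
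T_w\,e^\la=\sum_{z\le w}\ \sum_{p\in\cU^\la_{w,z}}e^{p(1)}\,T_z .
\end{equation}

Fix $i\in I$, and write $s=s_i$, $\om=\om_i$ and $\nu=s\om$. For $m\ge0$ put
\[
f_m=e^\om\,(D_i\cdot e^{m\om})=\ch\big(\C_\om\otimes H^0(X_s,L^{m\om})\big).
\]
Every character in Proposition \ref{P:closure} (3) with $u=s$ has the form $f_me^{\la'}$ with $\la'$ dominant. In view of \eqref{E:LS}, it suffices to treat $f_m$.

We use the lexicographic alcove model of \cite{LS} for the nondominant weight $\nu$. A \emph{$\nu$-hyperplane} is a pair $(\beta,k)$, where $\beta$ is a positive real root and $k$ is an integer with $0\le k<\ip{\beta^\vee}{\nu}$. Writing $\beta^\vee=\sum_jc_j\al_j^\vee$, order these pairs lexicographically by the vectors $(k,c_1,\dots,c_r)/\ip{\beta^\vee}{\nu}$. Let $\Inc_{w,y}$ be the set of sequences $H=((\beta_1,k_1)<\dots<(\beta_q,k_q))$ such that
\[
y\lessdot ys_{\beta_1}\lessdot\dots\lessdot ys_{\beta_1}\dotsm s_{\beta_q}=w .
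\]
The weight of $H$ is
\[
\wt(H)=w\nu+\sum_{j=1}^qk_j\,ys_{\beta_1}\dotsm s_{\beta_{j-1}}\beta_j .
\]

\begin{definition}
Let $\cP^m_{w,z}$ be the set of the following data.
\begin{enumerate}
\item A sequence $w=y_0\ge y_1\ge\dots\ge y_n$ with $0\le n\le m$, such that $y_js>y_j$ for $j<n$.
\item Elements $H_j\in\Inc_{y_{j-1},y_j}$ for $1\le j\le n$.
\item An LS path $p\in\cU^{(m+1-n)\om}_{y_n,z'}$. Here $z'=z$ if $y_ns>y_n$, and $z'=\min(z,zs)$ otherwise.
\end{enumerate}
The weight of such an element $P$ is $\wt(P)=p(1)+\sum_j\wt(H_j)$.
\end{definition}

\begin{thm}\label{T:paths}
For all $m\ge0$ we have
\[
T_w\,f_m=\sum_{z\le w}\ \sum_{P\in\cP^m_{w,z}}e^{\wt(P)}\,T_z .
\]
\end{thm}

The proof needs one formula for the weight $\nu$.

\begin{lem}\label{L:nu}
If $ws>w$, then $T_w\,e^\nu=\sum_{y\le w}\sum_{H\in\Inc_{w,y}}e^{\wt(H)}\,T_y$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:paths}]
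Put $\chi_m=D_i\cdot e^{m\om}$. It is $s$-invariant, so $D_i\chi_m=\chi_mD_i=D_ie^{m\om}D_i$. Also $T_ie^\om=e^\nu D_i$. Hence
\[
T_i\,f_m=e^\nu D_i\chi_m=e^\nu D_ie^{m\om}D_i=T_i\,e^{(m+1)\om}D_i .
\]
We also have $f_m=e^{(m+1)\om}+e^\nu f_{m-1}$, where $f_{-1}=0$. Therefore
\begin{equation}\label{E:rec}
T_w\,f_m=
\begin{cases}
T_w\,e^{(m+1)\om}D_i&\text{if $ws<w$,}\\
T_w\,e^{(m+1)\om}+(T_w\,e^\nu)\,f_{m-1}&\text{if $ws>w$.}
\end{cases}
\end{equation}
The product $T_zD_i$ equals $T_z+T_{zs}$ if $zs>z$, and is $0$ otherwise. Iterating \eqref{E:rec}, and using Lemma \ref{L:nu} and \eqref{E:LS}, gives the formula.
\end{proof}

\subsection{The proof of Lemma \ref{L:nu}}
In finite type the lemma can be read off from \cite{LP}. In general we use a form of the wall-crossing argument of that paper, with operators depending on a real weight as in \cite{KW}. For $n\in\Z$ put
\[
T_j^{(n)}=(1-e^{\al_j})^{-1}(s_j-e^{n\al_j}).
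\]
Direct computation gives
\begin{equation}\label{E:rels}
\begin{gathered}
T_j^{(n)}e^\mu=e^{s_j\mu}\,T_j^{(n+\ip{\al_j^\vee}{\mu})},\\
T_j^{(n+1)}=T_j^{(n)}+e^{n\al_j},\qquad T_j^{(1-n)}T_j^{(n)}=0 .
\end{gathered}
\end{equation}
For a word $\mathbf j=(j_1,\dots,j_l)$, put $\beta_b=s_{j_l}\dotsm s_{j_{b+1}}\al_{j_b}$. If $\eta\in\La\otimes\R$ and no $\ip{\beta_b^\vee}{\eta}$ is an integer, define
\[
T_{\mathbf j}(\eta)=T_{j_1}^{(n_1)}\dotsm T_{j_l}^{(n_l)},\qquad n_b=\lceil\ip{\beta_b^\vee}{\eta}\rceil .
\]
This is a locally constant function of $\eta$.

Let $\mathbf j$ be a reduced word for $x$. Suppose $\ip{\beta_b^\vee}{\eta}=k\in\Z$ for exactly one $b$. Let $\eta_+$ and $\eta_-$ be nearby points where this pairing is larger and smaller than $k$. Apply the second relation in \eqref{E:rels} to the $b$-th factor, and use the first to move $e^{k\al_{j_b}}$ to the left. This gives
\begin{equation}\label{E:wall}
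T_{\mathbf j}(\eta_+)=T_{\mathbf j}(\eta_-)+e^{-k\,x\beta_b}\,T_{\mathbf j'}(\eta),
\end{equation}
where $\mathbf j'$ is $\mathbf j$ with its $b$-th letter deleted. The last term is defined, because the coroots of $\mathbf j'$ have the same pairings with $\eta$, modulo $\Z$, as the remaining coroots of $\mathbf j$.

We claim that $T_{\mathbf j}(\eta)$ vanishes for nonreduced $\mathbf j$, and depends only on $x$ for reduced $\mathbf j$. We may perturb $\eta$ so that no coroot is integral on it. By Tits' theorem on reduced words, it then suffices to check the quadratic and braid relations. The quadratic relation is the third relation in \eqref{E:rels}.

The two sides of a braid relation involve only a finite root system of rank two. They agree when all its positive coroots take values in $(-1,0)$, since then every $n_b$ is $0$. Move $\eta$ from that region across one wall at a time. For a nonsimple root, the last term of \eqref{E:wall} vanishes on both sides, because $\mathbf j'$ has two equal adjacent letters. For a simple root, $\mathbf j'$ is the same word on both sides. This proves the claim, and we write $T_x(\eta)$.

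Now let $\eta(t)=t\nu-\sum_j\epsilon^j\om_j$ for $0\le t\le1$. Take $\epsilon>0$ small in terms of the finitely many roots that are inversions of elements $x\le w$. Then
\[
T_x(\eta(0))=T_x,\qquad T_w\,e^\nu=e^{w\nu}\,T_w(\eta(1)).
\]
The wall of a $\nu$-hyperplane $(\beta,k)$ is crossed upward at time
\[
\Big(k+\sum_jc_j\epsilon^j\Big)\Big/\ip{\beta^\vee}{\nu}.
\]
These times are distinct and follow the lexicographic order.

The only positive real root with $\ip{\beta^\vee}{\nu}<0$ is $\al_i$. Its wall is crossed at time $1-\epsilon^i$, after all the others. Since $ws>w$, this crossing does not change $T_w(\eta(t))$. Now decrease $t$ to $0$, applying \eqref{E:wall} at each remaining wall. By the claim, a new term survives exactly when $xs_{\beta_b}\lessdot x$. The resulting terms are indexed by the sets $\Inc_{w,y}$ and have the stated weights. \qed

\section{Examples}

In type $A_2$, write $x_1=e^{\om_1}$, $x_2=e^{\om_2-\om_1}$ and $x_3=e^{-\om_2}$. Then
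\[
T_i=x_{i+1}(x_i-x_{i+1})^{-1}(1-s_i).
\]

\subsection{A bundle that is not regular}

\begin{ex}\label{X:negative}
Let $M=H^0(X_{s_1},L^{\om_1})$, so that $f=\ch M=x_1+x_2$. Then $E(M)$ is the dual of the tautological bundle of rank two, and it is globally generated. Since $f$ commutes with $T_1$,
\[
T_1T_2T_1\,f=T_1\big(x_3+(x_1+x_3)T_2\big)T_1 .
\]
The coefficient of $T_1$ on the right is $-x_3$. So $[\OO^{s_1s_2s_1}]$ has a negative coefficient in $[E(M)][\OO^{s_1}]$. Hence the twist in Proposition \ref{P:closure} (3) cannot be omitted.
\end{ex}

\subsection{The twisted symmetric powers}

\begin{ex}
Take $i=1$ and $w=s_1s_2$. Then $f_m=x_1h_m(x_1,x_2)$, where $h_m$ is the complete symmetric polynomial. The only $\nu$-hyperplane is $(\al_2,0)$, so Lemma \ref{L:nu} reads $T_w\,x_2=x_3T_w+x_3T_1$. For $m\ge1$, \eqref{E:rec} becomes
\[
T_w\,f_m=T_w\,x_1^{m+1}+x_3\,T_w\,f_{m-1}+x_3\,T_1\,x_1^mD_1 .
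\]
Taking the coefficient of $T_e$ gives
\[
a^w_e(f_m)=\sum_{n=1}^mx_3^n\,x_2\,h_{m-n}(x_1,x_2)=x_2x_3\,h_{m-1}(x_1,x_2,x_3).
\]
Expanding $f_m$ into line bundles first would produce cancellation. For instance, the term $x_1x_2^3$ of $f_3$ contributes $x_2x_3^3-x_1x_2^2x_3$.
\end{ex}

\end{document}
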